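\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\wto}{\stackrel{w}{\rightarrow}}
\newcommand{\pto}{\stackrel{p}{\rightarrow}}

\begin{document}

\title{Nonlinear Cointegrating Regression without Cointegration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonlinear regression between integrated series is usually trusted only after a test has found its error to be stationary. We show that the shape of the relation can be learned without this step. Let $y_t=f(x_t)+u_t$, where $f$ is unknown, $x_t$ is integrated and endogenous, and $u_t$ is serially correlated, heteroskedastic and integrated of an unknown, bounded order. Then $f$ is identified up to an affine function, without instruments. On any fixed interval we estimate its nonlinear part at the rate that is minimax optimal under cointegration. The $t$-statistics of a second-step kernel estimator are asymptotically standard normal under cointegration, under its absence, and uniformly in between. In stationary Gaussian designs its variance comes arbitrarily close to a lower bound for an oracle who knows the law of the errors. We also obtain tests of functional form that remain valid in regressions that would ordinarily be called spurious.
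\end{abstract}

\section{Introduction}\label{sec:intro}

Many questions about trending series concern the shape of a relation. The environmental Kuznets curve asserts that emissions are a hump-shaped function of income \citep{Wagner2015}. Smooth transition models of money demand assert that the response to the interest rate changes with its level \citep{ChoiSaikkonen2010}. Such claims are examined through a regression
\begin{equation}\label{eq:model}
y_t=f(x_t)+u_t,\qquad t=1,\ldots,T,
\end{equation}
with an integrated regressor. If $u_t$ is integrated as well, least squares is spurious \citep{Phillips1986}, so is kernel regression \citep{Phillips2009,WangPhillipsWang2023}, and standard tests find nonlinearity where there is none \citep{Lee2005}.

The usual response is to test for cointegration first. \citet{HanckMassing2021}, building on \citet{Shin1994}, \citet{CavaliereTaylor2006} and \citet{ChoiSaikkonen2010}, develop such a test for parametric $f$ under endogeneity, serial correlation and variance breaks. Their simulations also show how hard the task is. In their cubic design with $T=100$ and an autoregressive root of $0.8$, the size of a 5\% test reaches 21\% while its power stays below 45\%. A wrong functional form causes rejections, too. Finally, a correct rejection leaves the question about $f$ unanswered, although a single omitted $I(1)$ variable is enough to produce it.

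This paper answers that question whether or not there is cointegration. We require only that some difference $\Delta^ku_t$ has bounded moments and gradually forgets one of the permanent shocks to $x_t$. That shock need not be observed. Since $u_t$ may now contain a multiple of $x_t$, the affine part of $f$ cannot be identified. Our main contribution is to show that, on a fixed interval, nothing else is lost.
\begin{enumerate}[label=(\roman*)]
\item If $f$ has smoothness $\beta>1/2$, its nonlinear part can be estimated at rate $T^{-\beta/(4\beta+2)}$. This rate cannot be improved even if the errors are known to be exogenous Gaussian white noise (Theorem \ref{thm:rate}).
\item A single $t$-statistic is asymptotically standard normal for stationary, nearly integrated, fractional, integrated and multiply integrated errors. Variances, dynamics and the degree of endogeneity may change over time in an unknown way. No bootstrap or long-run variance estimate is needed (Theorem \ref{thm:clt}).
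\item In stationary Gaussian designs, the variance of the estimator comes arbitrarily close to a lower bound for an oracle who knows the law of the errors, and hence knows whether the series cointegrate. Under cointegration, this bound is in general below the variance of the standard kernel estimator (Theorem \ref{thm:eff}).
\end{enumerate}

The closest results are those on nonparametric cointegrating regression. \citet{Karlsen2007} established kernel asymptotics for null recurrent regressors. \citet{WangPhillips2009,WangPhillips2016} found that endogeneity does not bias the kernel estimator, and \citet{Duffy2017} obtained uniform rates. This theory concerns cointegrated models. Relative to it, we remove the cointegration hypothesis. \citet{LintonMammen2008} recover a regression function under unit root errors from a transformed equation, but their regressor is stationary and subject to exogeneity restrictions. Regression without cointegration has also been studied in models that are linear in the integrated regressor, with constant coefficients \citep{LinTu2020} or with coefficients that depend on another covariate \citep{Sun2011,TuWang2022,WangPhillipsTu2024}. Here the nonlinearity is in the integrated regressor itself, and the stochastic trend of the error may be correlated with that regressor.

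We use several known ideas. The identification argument has the algebra of the age--period--cohort model, in which curvature is identified and slopes are not \citep{Holford1983,Kuang2008}. Our test functions are multivariate relatives of the zero energy functions of \citet{WangPhillips2011}. The second step combines leads and lags \citep{Saikkonen1991} with the prewhitening of \citet{Xiao2003} and \citet{LintonWang2016}, who showed that using neighboring residuals reduces the variance of kernel estimators.

Section \ref{sec:model} states the assumptions. Section \ref{sec:inference} constructs the estimators and presents the results. Section \ref{sec:conclusion} discusses their scope. The proofs are in Appendix \ref{app:proofs}.

As to notation, $\wto$ and $\pto$ stand for weak convergence and convergence in probability as $T\to\infty$. We write $|\cdot|$ for the Euclidean or Frobenius norm and for the length of an interval, $\|\cdot\|_q$ for the Lebesgue $L^q$ norm, $1_I$ for the indicator of $I$, and $\one$ for a vector of ones. Positive constants $c$ and $C$ do not depend on $t$ or $T$ and may change between occurrences. Throughout, $N:=T^{1/2}$.

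\section{The Model and Assumptions}\label{sec:model}

Consider \eqref{eq:model} with scalar $x_t$. Fix an integer $k\ge1$, which acts as an upper bound for the order of integration of the error, and put
\[
\xi_t:=\Delta x_t,\qquad v_t:=\Delta^ku_t .
\]
The leading case is $k=1$. The function $f$ and the law of $(x_t,u_t)$ may depend on $T$, while the constants and the density in the assumptions may not. The results therefore hold uniformly over any family of models from which every sequence satisfies the assumptions.

The first assumption says that one shock with a smooth distribution has a permanent effect on the regressor.

\begin{assumption}\label{ass:x}
There are a $\sigma$-field $\F_0$ and i.i.d.\ variables $\varepsilon_1,\varepsilon_2,\ldots$, independent of $\F_0$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $E\varepsilon_1^8<\infty$, and $\varepsilon_1$ has a positive, continuously differentiable density $p$ with $\int (p')^2/p<\infty$ and $\sup_z(1+z^4)(p(z)+|p'(z)|)<\infty$.
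\item $x_t=x_t^0+\sum_{s=1}^tA_{t,s}\varepsilon_s$, where $x_t^0$ and $A_{t,s}$ are $\F_0$-measurable, $|A_{t,s}|\le C$ and $|A_{t,t}|\ge c$. For some fixed $k_0$, $\sum_{j=s+1}^{s+k_0}A_{t,j}^2\ge c$ whenever $0\le s\le t-k_0$.
\end{enumerate}
\end{assumption}

Think of $\F_0$ as containing the initial values and the entire paths of all other shocks. Those shocks may affect both $x_t$ and $u_t$. The coefficients $A_{t,s}$ accommodate serial correlation, variance breaks, and stochastic volatility that is independent of $\{\varepsilon_t\}$.

The next assumption takes the place of cointegration.

\begin{assumption}\label{ass:u}
$E(\xi_t^4+v_t^4)\le C$. Given $\F_0$, the variables $\xi_t$ and $v_t$ are functions of $\varepsilon_1,\ldots,\varepsilon_t$. For some $\nu>1/2$, they are Lipschitz in each $\varepsilon_s$ with constant $C(1+t-s)^{-\nu}$.
\end{assumption}

The shock $\varepsilon_s$ may thus affect the \emph{level} of $u_t$ forever. Only its effect on $\Delta^ku_t$ has to fade, and this effect may be nonlinear. We do not require $v_t$ to have mean zero or to be stationary or mixing. Some restriction of this kind is needed for identification, since otherwise $u_t$ could contain any smooth bounded function of $x_t$.

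\begin{assumption}\label{ass:fclt}
$T^{-1/2}x_{\lfloor Ts\rfloor}\wto B_x(s)$ in the Skorohod space on $[0,1]$, where $B_x$ is continuous and $\liminf_{\delta\downarrow0}\delta^{-1}\int_0^11(|B_x(s)|\le\delta)\dd s>0$ almost surely.
\end{assumption}

This holds for the heteroskedastic Brownian motion $\int_0^s\omega(r)\dd B(r)$ of \citet[Lemma 1]{HanckMassing2021} if $\omega$ is bounded and bounded away from zero, because Brownian local time at the origin is positive.

\begin{assumption}\label{ass:f}
On a fixed compact interval $I$ of positive length, $f$ lies in a fixed H\"older ball of order $\beta>1/2$. That is, $f$ and its first $\lceil\beta\rceil-1$ derivatives are bounded by $C$, and the last of these functions is H\"older continuous with exponent $\beta-\lceil\beta\rceil+1$ and constant $C$.
\end{assumption}

Outside $I$ the function is unrestricted.

\begin{remark}\label{rem:examples}
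The simulation design of \citet{HanckMassing2021} is an example with $k=1$. There, $(\zeta_{u,t},\zeta_{x,t},\zeta_{\mu,t})$ are independent centered Gaussian vectors with a piecewise constant, positive definite covariance matrix $\Sigma(t/T)$, and
\[
\Delta x_t=\zeta_{x,t},\qquad u_t=\sum_{s=1}^t\rho^{t-s}\zeta_{u,s}+\rho_\mu\sum_{s=1}^t\zeta_{\mu,s}.
\]
Let $\varepsilon_t$ be the standardized $\zeta_{x,t}$, and let $\F_0$ be generated by the residuals from projecting the other two shocks on $\varepsilon_t$. As $(1-\rho)\rho^{j-1}\le1/j$, Assumptions \ref{ass:x}--\ref{ass:fclt} hold with $\nu=1$, uniformly over $\rho\in[0,1]$ and bounded $\rho_\mu$. This range contains their null hypothesis, their alternative, and all local sequences between the two.

Assumption \ref{ass:u} is preserved when error components are added. Admissible components include fractional processes of order $d<k+1/2$, for which the response of $v_t$ at lag $j$ is $O(j^{d-k-1})$, and polynomial trends of degree $k$. They also include omitted $I(1)$ variables whose increments form a stable ARMA system with $\xi_t$, and any $\F_0$-measurable sequence whose $k$-th differences are bounded in $L^4$.
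\end{remark}

Replacing $f(x)$ by $f(x)+\alpha_0+\alpha_1x$ and $u_t$ by $u_t-\alpha_0-\alpha_1x_t$ changes neither the data nor the validity of the assumptions. The most one can hope to learn is therefore
\[
f^\circ:=f-(\text{the projection of $f$ on the affine functions in }L^2(I)).
\]
The function $f^\circ$ determines all second differences of $f$ on $I$. It shows whether the relation is linear, concave or S-shaped, and where and by how much its slope changes.

\section{Inference without Cointegration}\label{sec:inference}

\subsection{Roadmap}

Take $k=1$. Differencing \eqref{eq:model} gives $\Delta y_t=f(x_t)-f(x_{t-1})+v_t$. This removes the stochastic trend of the error, but $v_t$ is correlated with the step $\xi_t$. Now compare two steps of the same size taken from different points of $I$. The position of the regressor within $I$ is the result of very many past shocks, so it is nearly uniform and nearly independent of $(\xi_t,v_t)$. The two steps therefore carry the same endogeneity bias, and the difference between the responses of $y_t$ reveals the curvature of $f$. The regressor crosses $I$ repeatedly whenever it is nearby. Hence all points of $I$ are sampled in almost the same periods, which is why heteroskedasticity does not disturb the comparison.

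Section \ref{subsec:series} turns this into a rate-optimal series estimator. Section \ref{subsec:kernel} adds a kernel step with a pivotal limit, and Section \ref{subsec:eff} studies its efficiency.

\subsection{A differenced series regression}\label{subsec:series}

For a function $g$ on $I$ and $z=(z_0,\ldots,z_k)\in I^{k+1}$, let
\[
\D g(z):=\sum_{j=0}^k(-1)^{k-j}\binom kj g(z_j).
\]
For a function $\varphi$ on $I^{k+1}$, let $\Pi\varphi(z)$ be its average over the chord $\{z+r\one:r\in\R\}\cap I^{k+1}$. This chord consists of all paths in $I$ with the same steps as $z$. Define
\[
\A g:=\D g-\Pi\D g\ \text{ on }I^{k+1},\qquad \A g:=0\ \text{ elsewhere}.
\]
The operator $\A$ is known and annihilates affine functions. It is boundedly invertible on their orthogonal complement.

\begin{lemma}\label{lem:stable}
$\|\A g\|_2\ge c\|g\|_2$ for all $g\in L^2(I)$ that are orthogonal to the affine functions.
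\end{lemma}

Divide $I$ into $\lceil T^{1/(4\beta+2)}\rceil$ bins of common length $b$. Let $\mathcal S_T$ consist of the functions that are polynomials of degree at most $\lceil\beta\rceil$ on each bin and are orthogonal to the affine functions on $I$. The estimator is the linear least squares fit
\begin{equation}\label{eq:pilot}
\tilde f\in\arg\min_{g\in\mathcal S_T}\sum_{t=k+1}^T\bigl(\Delta^ky_t-\A g(x_{t-k},\ldots,x_t)\bigr)^2 .
\end{equation}

\begin{theorem}\label{thm:rate}
\
\begin{enumerate}[label=(\roman*)]
\item Under Assumptions \ref{ass:x}--\ref{ass:f}, $\|\tilde f-f^\circ\|_{L^2(I)}=O_p(T^{-\beta/(4\beta+2)})$.
\item Let $x_t$ be a standard Gaussian random walk, and let $u_t$ be i.i.d.\ $N(0,1)$ and independent of it. Then, for some $c>0$,
\[
\liminf_{T\to\infty}\ \inf_{\check f}\ \sup_fP_f\bigl(\|\check f-f^\circ\|_{L^2(I)}\ge cT^{-\beta/(4\beta+2)}\bigr)>0,
\]
where $\check f$ ranges over all estimators and $f$ over the ball in Assumption \ref{ass:f}.
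\end{enumerate}
\end{theorem}

In particular, $f$ is identified on $I$ exactly up to an affine function. This is due to the nonstationarity of the regressor. If $x_t$ were a stable autoregression, any Lipschitz function of it could be moved into $u_t$ without violating Assumption \ref{ass:u}.

\subsection{A leads-and-lags kernel estimator}\label{subsec:kernel}

Fix an integer $J\ge k$ and $0<R<|I|/2$. Put
\[
I_0:=\{x:[x-R,x+R]\subset I\},\qquad \iota_t:=1\Bigl(\max_{|j|\le J}|x_{t+j}-x_t|\le R\Bigr),
\]
and $\TT:=\{J<t\le T-J:x_t\in I_0,\ \iota_t=1\}$. Let $K$ be a bounded kernel supported on $[-1,1]$, with $\int K=1$ and $\int z^iK(z)\dd z=0$ for integers $1\le i<\beta$. For a bandwidth $h$, write $K_t(a):=K((x_t-a)/h)$. The procedure has three steps.

\begin{enumerate}
\item Compute $\tilde f$ from \eqref{eq:pilot} and set $\tilde u_t:=y_t-\tilde f(x_t)$ whenever $x_t\in I$.
\item Minimize
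\[
\sum_{t\in\TT}\Bigl(\sum_{j=-J}^Jc_j\tilde u_{t+j}-\sum_{j=1-J}^J\pi_j\Delta x_{t+j}-\mu\Bigr)^2
\]
over $(c_j)$, $(\pi_j)$ and $\mu$, subject to $c_0=1$ and $\sum_jc_jj^i=0$ for $0\le i<k$. Call the residuals $\hat w_t$, and let $\hat\sigma^2$ be the average of $\hat w_t^2$ over $\TT$.
\item Compute
\[
\hat f(a):=\frac{\sum_{t\in\TT}K_t(a)\,(\tilde f(x_t)+\hat w_t)}{\sum_{t\in\TT}K_t(a)},\qquad
\hat s^2(a):=\hat\sigma^2\,\frac{\sum_{t\in\TT}K_t^2(a)}{(\sum_{t\in\TT}K_t(a))^2}.
\]
\end{enumerate}

Step 2 interpolates the current error from its neighbors and from the steps of the regressor. The constraints make the filter a multiple of $\Delta^k$, so that it removes any unit roots. We need to exclude collinearity in this regression. Let
\[
U_t:=(1,\xi_{t+1-J},\ldots,\xi_{t+J},v_{t+k-J},\ldots,v_{t+J})'.
\]

\begin{assumption}\label{ass:rank}
For all $0\le r<r'\le1$, the smallest eigenvalue of $T^{-1}\sum_{rT<t\le r'T}\iota_tU_tU_t'$ is at least $c(r'-r)$ with probability tending to one.
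\end{assumption}

This holds uniformly in the simulation design of Remark \ref{rem:examples}. There the random part of $U_t$ is Gaussian, with covariance eigenvalues bounded and bounded away from zero. Moreover, $U_t$ is uniformly approximable by functions of finitely many recent shocks, so that the law of large numbers applies.

The following theorem is our main result.

\begin{theorem}\label{thm:clt}
Let Assumptions \ref{ass:x}--\ref{ass:rank} hold, and let $a_1,\ldots,a_m$ be distinct interior points of $I_0$. If $T^{1/2}h\to\infty$ and $T^{1/2}h^{2\beta+1}\to0$, then
\[
\left(\frac{\hat f(a_i)-f^\circ(a_i)}{\hat s(a_i)}\right)_{i=1}^m\wto N(0,\mathrm{Id}_m).
\]
Moreover, $T^{1/2}h\,\hat s^2(a_i)$ and its reciprocal are $O_p(1)$, and $\hat s(a_i)/\hat s(a_1)\pto1$. If instead $h\asymp T^{-1/(4\beta+2)}$, then $\hat f(a_i)-f^\circ(a_i)=O_p(T^{-\beta/(4\beta+2)})$.
\end{theorem}

The rate $(T^{1/2}h)^{1/2}$ and the normal limit are those that \citet{WangPhillips2009} obtain under cointegration. The pooled variance $\hat\sigma^2$ is correct under heteroskedasticity because every point of $I_0$ sees the same mixture of variance regimes.

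Theorem \ref{thm:clt} separates the question of functional form from that of cointegration. For $m\ge3$ and a candidate function $g$, let
\[
\hat\eta(g):=\min_{\alpha_0,\alpha_1}\sum_{i=1}^m\frac{(\hat f(a_i)-g(a_i)-\alpha_0-\alpha_1a_i)^2}{\hat s^2(a_i)} .
\]

\begin{corollary}\label{cor:test}
Suppose that the conditions for the normal limit in Theorem \ref{thm:clt} hold, and let $\mathcal G$ be any class of functions.
\begin{enumerate}[label=(\roman*)]
\item If $f-g$ is affine on $I$, then $\hat\eta(g)\wto\chi^2_{m-2}$. Hence rejecting when $\inf_{g\in\mathcal G}\hat\eta(g)$ exceeds the $1-\alpha$ quantile of $\chi^2_{m-2}$ is a test of $f\in\mathcal G$ with asymptotic level at most $\alpha$.
\item If $\inf_{g\in\mathcal G}\min_{\alpha_0,\alpha_1}\sum_i(f(a_i)-g(a_i)-\alpha_0-\alpha_1a_i)^2\ge c$, this test rejects with probability tending to one.
\end{enumerate}
\end{corollary}

Taking $g=0$ gives an asymptotically exact test of linearity. The class $\mathcal G$ may also consist of the concave functions or of a smooth transition family $g(\cdot,\theta)$. In the latter case, inverting $\hat\eta(g(\cdot,\theta))$ gives a confidence set for $\theta$. None of these procedures requires a cointegration pretest.

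\subsection{Efficiency}\label{subsec:eff}

Theorem \ref{thm:rate} shows that robustness costs nothing in the rate. We now examine the variance. Suppose that $x_0=0$ and that $(\xi_t,v_t)$ is a segment of a centered stationary Gaussian process that has a spectral density and does not depend on $T$. Write $\langle\cdot\rangle$ for the average over frequencies $\lambda\in[-\pi,\pi]$. Let $S_v$ be the spectral density of the residual from projecting $v_t$ on the entire sequence $\{\xi_s\}$, scaled so that $\langle S_v\rangle$ is the variance of this residual. Put
\[
S_u(\lambda):=\frac{S_v(\lambda)}{|1-e^{\ii\lambda}|^{2k}},\qquad \sigma_*^2:=\langle1/S_u\rangle^{-1},
\]
and assume that $S_u\ge c$. The function $S_u$ may have a pole at zero. The constant $\sigma_*^2$ is the interpolation variance of \citet{Kolmogorov1941}, and it is finite also when there is a pole.

A kernel estimator targets the local average $\int K(z)f(a+hz)\dd z$. Adding $\theta K((x-a)/h)/\|K\|_2^2$ to $f(x)$ changes this average by $\theta$. Accordingly, consider the submodel
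\[
y_t=f(x_t)+\theta d_t+u_t,\qquad d_t:=K_t(a)/\|K\|_2^2 .
\]
An oracle knows $f$ and the law of $(\xi_t,v_t)$. Only $\theta$ and the initial values of $u_t$, that is, a polynomial trend of degree less than $k$, are unknown. Given the regressor path, this is a Gaussian linear model. Let $\mathcal V_T$ be the conditional variance of the generalized least squares estimator of $\theta$, which is best unbiased.

\begin{theorem}\label{thm:eff}
In this setting, under the conditions for the normal limit in Theorem \ref{thm:clt} with $a=a_1$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\mathcal V_T\sum_td_t^2\ge\sigma_*^2+o_p(1)$.
\item $\hat s^2(a)\sum_td_t^2\pto\sigma^2_{J,R}$. These constants do not depend on $I$, and $\lim_{J\to\infty}\lim_{R\to\infty}\sigma^2_{J,R}=\sigma_*^2$.
\item If $(\xi_t,u_t)$ is itself stationary with a spectral density, then $\sigma_*^2\le\mathrm{Var}(u_t)$. Equality holds only if $u_t$ is white noise and uncorrelated with all $\xi_s$.
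\end{enumerate}
\end{theorem}

Under cointegration, the corresponding constant for the Nadaraya--Watson estimator is $\mathrm{Var}(u_t)$ \citep{WangPhillips2009,WangPhillips2016}. For a comparison, take the design of Remark \ref{rem:examples} with unit variances, $\rho_\mu=0$ and correlation $0.5$ between $\zeta_{u,t}$ and $\zeta_{x,t}$. Then $\sigma_*^2=0.75/(1+\rho^2)$, whereas the stationary variance of $u_t$ is $1/(1-\rho^2)$. At $\rho=0.8$ these are $0.46$ and $2.78$. At $\rho=1$ cointegration fails and the Nadaraya--Watson estimator is inconsistent, while $\sigma_*^2$ falls to $0.375$.

\section{Concluding remarks}\label{sec:conclusion}

For learning a relation with an integrated regressor on a fixed interval, cointegration identifies two numbers, the intercept and the slope. The rest of the function is identified without it, at the same rate and with the same normal limit. Omitted stochastic trends, endogeneity, serial correlation and heteroskedasticity may all be present at once.

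The two lost numbers can matter. Concavity of a Kuznets curve is identified, but the location of its peak depends on the slope. Cointegration tests remain relevant for such questions and for long-horizon forecasts. Our theory treats one recurrent regressor, which excludes a drift, and its dependence conditions neither contain nor are contained in strong mixing. As in the cointegrated case, the effective sample size on a fixed interval is of order $T^{1/2}$, so a correct global parametric model can be much more precise. All results are asymptotic, and we have not studied finite-sample performance.

\appendix
\section{Proofs}\label{app:proofs}

Let $\F_t:=\F_0\vee\sigma(\varepsilon_1,\ldots,\varepsilon_t)$ and $E_t:=E(\cdot\mid\F_t)$. Sums over $t$ extend over the dates for which the summand is defined.

Let $\LL_t$ be the class of $\F_t$-measurable variables with the moment and Lipschitz properties of Assumption \ref{ass:u}. Up to a change of constants, this class is closed under finite sums and fixed Lipschitz maps. It contains the constants, $\varepsilon_t$, and $\LL_{t-j}$ for bounded $j\ge0$. If $V\in\LL_t$ and $s\le t$, then $E_sV\in\LL_s$.

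The martingale increments of $V\in\LL_t$ satisfy $|E_jV-E_{j-1}V|\le C(1+t-j)^{-\nu}(1+|\varepsilon_j|)$. As $\nu>1/2$, Burkholder's inequality gives $E_s|V-E_sV|^8\le C$. Consequently,
\begin{equation}\label{eq:moment}
E_s\Lambda^8\le C(E_s\Lambda)^8\qquad\text{if }\Lambda\in\LL_t,\ \Lambda\ge1 .
\end{equation}

For a fixed window length $n$, write $X_t:=(x_{t-n+1},\ldots,x_t)$. Call a bounded, compactly supported function $\varphi$ on $\R^n$ \emph{balanced} if $\int\varphi(z+r\one)\dd r=0$ for every $z$. In that case $\Phi(z):=\int_{-\infty}^0\varphi(z+r\one)\dd r$ is also bounded and compactly supported.

The first lemma makes precise that the level of the regressor is nearly uniform and unrelated to the current shocks. Its proof uses integration by parts in the manner of Malliavin calculus \citep[cf.][]{Nualart2006}.

\begin{lemma}\label{lem:density}
Let Assumptions \ref{ass:x} and \ref{ass:u} hold, and let $s\ge0$ and $l:=t-s\ge n$.
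\begin{enumerate}[label=(\roman*)]
\item For $\varphi\ge0$, $1\le\Lambda\in\LL_t$ and $q\in\{1,2,3,4\}$,
\[
E_s[\varphi(X_t)\Lambda^q]\le Cl^{-1/2}\|\varphi\|_1(E_s\Lambda)^q .
\]
\item Let $\varphi$ be balanced, $V=V_1V_2$ with $V_1,V_2\in\LL_t$, and $\Lambda=1+|V_1|+|V_2|$. There is a constant $l_0$ such that, for $l\ge l_0$,
\[
|E_s[\varphi(X_t)V]|\le Cl^{-1}\|\Phi\|_1(E_s\Lambda)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a bounded $\F_0$-measurable vector $e=(e_j)_{s<j\le t}$, let $\partial_e$ be the derivative with respect to $(\varepsilon_j)$ in direction $e$, and let $S_e:=-\sum_je_j(p'/p)(\varepsilon_j)$. Integration by parts along lines gives
\begin{equation}\label{eq:ibp}
E_s[\partial_eF]=E_s[FS_e]
\end{equation}
if $F$ is absolutely continuous along these lines and $F$, $\partial_eF$ and $FS_e$ are integrable.

(i) By monotone convergence we may take $\varphi$ bounded with compact support. Put $\tau:=t-n+1$, and obtain $\Lambda_0$ from $\Lambda$ by setting $\varepsilon_{\tau+1},\ldots,\varepsilon_t$ to zero. Then $\Lambda\le C\Lambda_0\prod_{\tau<j\le t}(1+|\varepsilon_j|)$ and $E_s\Lambda_0\le CE_s\Lambda$. Given $\F_\tau$, the map from these innovations to $(x_{\tau+1},\ldots,x_t)$ is affine and triangular, with diagonal bounded away from zero. Since $(1+z^4)p(z)$ is bounded, a change of variables yields
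\begin{equation}\label{eq:last}
E_\tau[\varphi(X_t)\Lambda^q]\le C\Lambda_0^q\,g(x_\tau),\qquad g(x):=\int\varphi(x,z)\dd z .
\end{equation}
For $l<l_0$, integrate out $\varepsilon_\tau$ in the same way and use \eqref{eq:moment}.

For $l\ge l_0$, with $l_0$ large, choose disjoint blocks $\mathcal J_1,\mathcal J_2\subset(s,s+l/2]$ of $\lfloor l/4\rfloor$ consecutive integers. Define
\[
e^{(i)}_j:=1(j\in\mathcal J_i)\,A_{\tau,j}\Big/\sum_{j'\in\mathcal J_i}A_{\tau,j'}^2,\qquad S_i:=S_{e^{(i)}} .
\]
Then $\partial_{e^{(i)}}x_\tau=1$ and $|e_j^{(i)}|\le C/l$. The scores are centered with finite variance, so $E_sS_i^2\le C/l$. Every element of $\LL_t$ has a derivative of size at most $Cl^{-\nu}$ in direction $e^{(i)}$. Apply \eqref{eq:ibp} with $e=e^{(1)}$ and $F=\Lambda_0^q\int_{-\infty}^{x_\tau}g$ to get
\[
E_s[\Lambda_0^q\,g(x_\tau)]\le\|\varphi\|_1E_s\bigl[\Lambda_0^q(|S_1|+Cl^{-\nu})\bigr].
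\]
The Cauchy--Schwarz inequality and \eqref{eq:moment} complete the proof of (i).

We record two variants. First, the bound remains true if a factor $|(p'/p)(\varepsilon_j)|$ with $\tau<j\le t$ is inserted in the expectation, because this replaces $p$ by $|p'|$ in the derivation of \eqref{eq:last}. Second, inserting the factor $|S_2|$ multiplies the bound by $Cl^{-1/2}$. Indeed, $S_2$ is $\F_\tau$-measurable, constant in direction $e^{(1)}$, and independent of $S_1$ given $\F_s$.

(ii) Extend $e^{(2)}$ to a vector $e$ by choosing $e_{\tau+1},\ldots,e_t$ such that $\partial_e\xi_j=0$ for $\tau<j\le t$. This is a triangular system with bounded entries, diagonal $A_{j,j}$, and right-hand side $O(l^{-\nu})$. The new coordinates are therefore $O(l^{-\nu})$. Now $\partial_eX_t=\one$, so that $\partial_e\Phi(X_t)=\varphi(X_t)$. By \eqref{eq:ibp},
\[
E_s[\varphi(X_t)V]=E_s[\Phi(X_t)(VS_e-\partial_eV)].
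\]
Furthermore,
\[
|VS_e-\partial_eV|\le C\Lambda^2\Bigl(|S_2|+l^{-\nu}+l^{-\nu}\sum_{\tau<j\le t}|(p'/p)(\varepsilon_j)|\Bigr).
\]
Apply (i) and its two variants to $|\Phi|$, and recall that $\nu>1/2$.
\end{proof}

\begin{lemma}\label{lem:variance}
Let Assumptions \ref{ass:x} and \ref{ass:u} hold, let each $V_t$ be a product of two elements of $\LL_t$, and put $S(\varphi):=\sum_t\varphi(X_t)V_t$. For bounded, compactly supported $\varphi$,
\begin{equation}\label{eq:var0}
ES(\varphi)^2\le C\bigl(N\|\varphi\|_2^2+N^2\|\varphi\|_1^2\bigr).
\end{equation}
If $\varphi$ is balanced, then
\begin{equation}\label{eq:var1}
ES(\varphi)^2\le CN\Bigl(\|\varphi\|_2^2+\|\varphi\|_1\sum_{l=1}^T\min\{l^{-1/2}\|\varphi\|_1,\ l^{-1}\|\Phi\|_1\}\Bigr).
\end{equation}
If, in addition, $\varphi$ is supported in a fixed bounded set, then
\begin{equation}\label{eq:var2}
ES(\varphi)^2\le CN\bigl(\|\varphi\|_2^2+\|\varphi\|_1^2\log T\bigr).
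\end{equation}
\end{lemma}

\begin{proof}
Expand the square. By the Cauchy--Schwarz inequality and Lemma \ref{lem:density}(i), the pairs of dates with $|t-s|<l_0$ contribute at most $C\|\varphi\|_2^2\sum_tt^{-1/2}\le CN\|\varphi\|_2^2$. For $t-s\ge l_0$, condition on $\F_s$ and use either part of Lemma \ref{lem:density}, with $\Lambda_t$ associated with $V_t$ as in part (ii). The remaining expectation satisfies
\[
E\bigl[|\varphi(X_s)|\Lambda_s^2(E_s\Lambda_t)^2\bigr]\le Cs^{-1/2}\|\varphi\|_1,
\]
by part (i) applied to $\Lambda_s+E_s\Lambda_t\in\LL_s$. Summation gives \eqref{eq:var0} and \eqref{eq:var1}. For \eqref{eq:var2}, note that $\|\Phi\|_1\le C\|\varphi\|_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stable}]
Let $\mathcal H\subset L^2(I)$ be the orthogonal complement of the affine functions. For $g\in\mathcal H$, the summands of $\D g$ are orthogonal in $L^2(I^{k+1})$. Thus $\|\D g\|_2^2=c_*\|g\|_2^2$ with $c_*=|I|^k\binom{2k}k$. As $\Pi$ is an orthogonal projection,
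\[
\|\A g\|_2^2=c_*\|g\|_2^2-\|\Pi\D g\|_2^2 .
\]
The value $\Pi\D g(z)$ is a fixed linear combination of averages of $g$ over intervals of length $\ell(z):=|I|-\max_jz_j+\min_jz_j$. As a functional of $g$, it has squared norm at most $C/\ell(z)$. Integrating first along chords shows that $\int_{I^{k+1}}1/\ell<\infty$. Hence $\Pi\D$ is a Hilbert--Schmidt operator, and it attains its norm on $\mathcal H$.

If the squared norm were $c_*$, some nonzero $g\in\mathcal H$ would satisfy $\A g=0$. Then $\D g$ would be constant along chords, so that $\D(g')=0$ as a distribution on the open cube. Differentiating in $z_0$ gives $g''=0$, so $g$ is affine, a contradiction. The squared norm is therefore less than $c_*$.
\end{proof}

The next lemma shows that the information available on an interval is of order $N$. It also shows that this information is asymptotically determined by $\F_0$ and the coarse path of the regressor.

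\begin{lemma}\label{lem:occupation}
Let Assumptions \ref{ass:x}--\ref{ass:fclt} hold, let $I'$ be a compact interval of positive length, and let either $Q_t=1$ or $Q_t=\iota_tU_tU_t'$. With $\varpi(x):=\max(1-|x|,0)$ and $t_l:=\lfloor lT/L\rfloor$, define
\begin{gather*}
G_T:=\frac1N\sum_t1_{I'}(x_t)Q_t,\qquad \bar Q_l:=\frac1T\sum_{t_l<t\le t_{l+1}}Q_t,\\
G_T^{\delta,L}:=\frac{|I'|}\delta\sum_{l=0}^{L-1}\varpi\Bigl(\frac{x_{t_l}}{\delta N}\Bigr)\bar Q_l .
\end{gather*}
\begin{enumerate}[label=(\roman*)]
\item For each $\eta>0$, $\lim_{\delta\downarrow0}\limsup_{L\to\infty}\limsup_{T\to\infty}P(|G_T-G_T^{\delta,L}|>\eta)=0$.
\item For fixed $L$ and $l$, $\bar Q_l-E_0\bar Q_l\pto0$.
\item $G_T=O_p(1)$. If $Q_t=1$ or Assumption \ref{ass:rank} holds, then $G_T^{-1}=O_p(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $1_{I'}(x)-|I'|(\delta N)^{-1}\varpi(x/(\delta N))$ integrates to zero. In the matrix case, multiply it by $\iota_t$, which is invariant under a common shift of $x_{t-J},\ldots,x_{t+J}$. In both cases we obtain a balanced $\varphi$ with $\|\varphi\|_1+\|\varphi\|_2\le C$ and $\|\Phi\|_1\le C\delta N$ for large $T$. By \eqref{eq:var1}, for $\delta<1/2$,
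\[
E\Bigl|G_T-\frac{|I'|}{\delta T}\sum_t\varpi\Bigl(\frac{x_t}{\delta N}\Bigr)Q_t\Bigr|^2\le C\bigl(N^{-1}+\delta\log(1/\delta)\bigr).
\]
Replacing $x_t$ by $x_{t_l}$ in block $l$ causes an error of at most
\[
C\delta^{-2}\max_l\max_{t_l<t\le t_{l+1}}\frac{|x_t-x_{t_l}|}N\cdot\frac1T\sum_t|Q_t| .
\]
By Assumption \ref{ass:fclt}, this vanishes in probability as $T\to\infty$ and then $L\to\infty$.

(ii) In the matrix case write $Q_t=Q(U_t)$. Let $U_t^{(r)}$ be the conditional expectation of $U_t$ given $\F_0$ and $\{\varepsilon_j:j>t-r\}$. Burkholder's inequality gives $(E|U_t-U_t^{(r)}|^4)^{1/4}\le Cr^{1/2-\nu}$. The map $Q$ has quadratic growth. It is continuous except when the $\xi$-coordinates lie on the boundary of a fixed polytope, and these coordinates have a uniformly bounded joint density. Hence $E|Q(U_t)-Q(U_t^{(r)})|\to0$ as $r\to\infty$, uniformly in $t$ and $T$. Given $\F_0$, the sequence $Q(U_t^{(r)})$ is $(r+J)$-dependent. Its conditionally centered block averages thus have mean square $O((r+J)/T)$, which proves the claim.

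(iii) Lemma \ref{lem:density}(i) gives $E|G_T|\le C$. With probability tending to one, the smallest eigenvalue of $G_T^{\delta,L}$ is at least $c(\delta L)^{-1}\sum_l\varpi(x_{t_l}/(\delta N))$. As $T\to\infty$ and then $L\to\infty$, this converges weakly to
\[
\frac c\delta\int_0^1\varpi(B_x(s)/\delta)\dd s\ \ge\ \frac c{2\delta}\int_0^11(|B_x(s)|\le\delta/2)\dd s .
\]
Assumption \ref{ass:fclt} and part (i) now give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
(i) Take $n=k+1$. Note that $Nb^{2\beta+1}\asymp1$, and that $Nb^2/\log T\to\infty$ because $\beta>1/2$. Let $(B_j)$ be the orthonormal basis of binwise Legendre polynomials of degree at most $\lceil\beta\rceil$, and let $\varphi$ be the vector with entries $\varphi_j:=\A B_j$. It has $O(1/b)$ entries, all balanced. Since $\Pi$ is an averaging operator,
\begin{equation}\label{eq:basis}
\sup_z|\varphi(z)|^2\le C/b,\qquad\|\varphi_j\|_2\le C,\qquad\|\varphi_j\|_1\le Cb^{1/2}.
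\end{equation}

\emph{Step 1: the design.} We show that for each $\eta>0$ there is $c>0$ such that, for large $T$ and with probability at least $1-\eta$,
\begin{equation}\label{eq:design}
\sum_t(\A g(X_t))^2\ge cN\|g\|_2^2\qquad\text{for all }g\in\mathcal S_T .
\end{equation}
The matrices $\varphi\varphi'(X_t)-E_{t-k}\varphi\varphi'(X_t)$ are uncorrelated at lags $k$ and higher. By Lemma \ref{lem:density}(i) and \eqref{eq:basis}, their sum has mean square at most $CN/b^2=o(N^2)$.

Let $\Lambda_s:=\sum_{j=1}^k|E_s\xi_{s+j}|$. For $M>0$, let $V_s:=\min\{1,\max(M+1-\Lambda_s,0)\}$. Both belong to $\LL_s$. If $x_s\in I$ and $V_s>0$, the conditional density of $(x_{s+1},\ldots,x_{s+k})$ on $I^k$ is at least some $c_M>0$, because $p$ is positive and continuous. In the order of symmetric matrices, therefore,
\[
E_s\varphi\varphi'(X_{s+k})\ge c_MV_s\Psi(x_s),\qquad\Psi(x):=\int\varphi\varphi'(x,z)\dd z .
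\]
The entries of $\Psi-|I|^{-1}1_I\int\Psi$ are balanced functions of one variable, and $|\Psi|\le C/b$. Summing \eqref{eq:var2} over the entries gives
\[
\sum_sV_s\Psi(x_s)=\frac1{|I|}\sum_sV_s1_I(x_s)\int\varphi\varphi'+O_p\bigl((N\log T)^{1/2}/b\bigr).
\]
The remainder is $o_p(N)$. Next,
\[
\sum_sV_s1_I(x_s)\ge\sum_s1_I(x_s)-M^{-1}\sum_s\Lambda_s1_I(x_s),
\]
and the last sum has expectation at most $CN$. Choose $M$ large and apply Lemma \ref{lem:occupation}(iii) with $Q_t=1$. Together with Lemma \ref{lem:stable}, this yields \eqref{eq:design}.

\emph{Step 2: the score.} If $X_t\in I^{k+1}$, then
\[
\Delta^ky_t=\A f^\circ(X_t)+\Pi\D f(X_t)+v_t .
\]
The function $\Pi\D f$ is bounded and constant along chords, so $\varphi_j\Pi\D f$ is balanced. By \eqref{eq:var2} and \eqref{eq:basis}, the vector $S:=\sum_t\varphi(X_t)(\Pi\D f(X_t)+v_t)$ satisfies
\[
E|S|^2\le CN(b^{-1}+\log T)\le CN/b .
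\]

\emph{Step 3: conclusion.} Let $f_b$ be the binwise polynomial projection of $f^\circ$. Then $f_b\in\mathcal S_T$ and $\sup_I|f_b-f^\circ|\le Cb^\beta$. Put $g:=\tilde f-f_b$ and $\Xi:=\sum_t(\A g(X_t))^2$. The normal equations imply
\[
\Xi\le Cb^\beta\Bigl(\Xi\sum_t1_I(x_t)\Bigr)^{1/2}+\|g\|_2|S| .
\]
Together with \eqref{eq:design}, this gives
\begin{equation}\label{eq:pilotrate}
\|\tilde f-f_b\|_2=O_p\bigl(b^\beta+(Nb)^{-1/2}\bigr)=O_p(b^\beta),
\end{equation}
and (i) follows.

(ii) Take a smooth nonzero function $\psi$, supported in $(0,1)$ and orthogonal to the affine functions. Let $z_i$ be the left endpoints of the bins. For binary vectors $\omega$, put
\[
f_\omega(x):=\eta b^\beta\sum_i\omega_i\psi((x-z_i)/b).
\]
For small $\eta$, these functions lie in the H\"older ball, and $f_\omega^\circ=f_\omega$. By the Varshamov--Gilbert bound, at least $e^{c/b}$ of them, including zero, are at mutual $L^2$ distance at least $c\eta b^\beta$. The Kullback--Leibler divergence of $P_{f_\omega}$ from $P_0$ is
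\[
\tfrac12\sum_tEf_\omega(x_t)^2\le C\eta^2Nb^{2\beta}\le C\eta^2/b .
\]
For small $\eta$, this is less than one tenth of the logarithm of the number of hypotheses. By Fano's inequality, no procedure then selects the true hypothesis with maximal error probability tending to zero \citep[Lemma 2.9 and Theorem 2.5]{Tsybakov2009}. This proves (ii).
\end{proof}

From now on, $G_T$ denotes the matrix of Lemma \ref{lem:occupation} with $I'=I_0$, that is, $G_T=N^{-1}\sum_{t\in\TT}U_tU_t'$. It is random and need not converge. We therefore need a martingale limit theorem in the spirit of \citet{Wang2014}. The following version is proved with the product device of \citet{McLeish1974}.

\begin{lemma}\label{lem:mixed}
Let Assumptions \ref{ass:x}--\ref{ass:fclt} hold, and let $\zeta_s$, $s\le T$, be $\F_s$-martingale differences. Suppose that, for a continuous function $V$,
\[
\sum_sE\zeta_s^4\to0,\qquad\frac1N\sum_sE[|\zeta_s|(1+|\varepsilon_s|)]\to0,\qquad\sum_s\zeta_s^2-V(G_T)\pto0 .
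\]
Then $E[(e^{\ii\sum_s\zeta_s}-e^{-V(G_T)/2})H(G_T)]\to0$ for each continuous $H$ with compact support.
\end{lemma}

\begin{proof}
Fix $M>1+\sup_{\mathrm{supp}H}|V|$. Put $\zeta_s^*:=\zeta_s1(\sum_{j<s}\zeta_j^2\le M)$ and $Z_s:=\prod_{j\le s}(1+\ii\zeta_j^*)$. Then $|Z_{s-1}|\le e^{M/2}$ whenever $\zeta_s^*\ne0$. Also $|Z_T|^2\le e^M(1+\max_s\zeta_s^2)$, so $Z_T$ is bounded in $L^2$.

Fix $L$, and collect the variables $x_{t_l}/N$ and the entries of $E_0\bar Q_l$, $l<L$, in a vector $W_T$. This vector is tight. For fixed $\theta$, $\theta'W_T$ is the sum of an $\F_0$-measurable variable and $N^{-1}\sum_s\alpha_s\varepsilon_s$, with bounded $\F_0$-measurable $\alpha_s$. Let
\[
\upsilon_s:=e^{\ii\alpha_s\varepsilon_s/N}\big/E_0e^{\ii\alpha_s\varepsilon_s/N},\qquad Y_s:=\prod_{j\le s}\upsilon_j .
\]
The denominators have modulus at least $1-C/T$. Hence $|Y_s|\le C$ and $|\upsilon_s-1|\le C(1+|\varepsilon_s|)/N$. Since $E_{s-1}\upsilon_s=1$ and $E_{s-1}\zeta_s^*=0$,
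\[
E_0[(Z_T-1)Y_T]=\ii\sum_sE_0[Z_{s-1}Y_{s-1}\zeta_s^*(\upsilon_s-1)].
\]
By the second hypothesis, this tends to zero in $L^1$. As $e^{\ii\theta'W_T}$ is $Y_T$ times a bounded $\F_0$-measurable factor, $E[(Z_T-1)e^{\ii\theta'W_T}]\to0$.

Tightness and approximation by trigonometric polynomials extend this to $E[(Z_T-1)F(W_T)]\to0$ for all bounded continuous $F$. By Lemma \ref{lem:occupation}(i) and (ii), $G_T$ is approximated in probability by continuous functions of such vectors $W_T$. Hence
\[
E[(Z_T-1)e^{-V(G_T)/2}H(G_T)]\to0 .
\]
On $\{H(G_T)\ne0\}$, outside an event of vanishing probability, $\zeta_s^*=\zeta_s$ for all $s$. As $\max_s|\zeta_s|\pto0$, expanding the logarithm shows that $Z_T=\exp(\ii\sum_s\zeta_s+V(G_T)/2)+o_p(1)$ there. Uniform integrability completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Both bandwidth regimes satisfy $Nh\to\infty$ and $h=O(b)$, so that $h\log T\to0$. Let $G_{11}$ be the upper left entry of $G_T$. Then $\TT$ has $NG_{11}$ elements.

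Let $\psi$ be bounded and supported in $I_0$. Subtracting $|I_0|^{-1}1_{I_0}\int\psi$ and multiplying by $\iota_t$ produces a balanced function of $(x_{t-J},\ldots,x_{t+J})$. Thus \eqref{eq:var2} gives
\begin{equation}\label{eq:flat}
\sum_{t\in\TT}\psi(x_t)U_tU_t'=\frac{NG_T}{|I_0|}\int\psi+O_p\bigl(N^{1/2}\|\psi\|_2+(N\log T)^{1/2}\|\psi\|_1\bigr).
\end{equation}
In particular, for $q=1,2$ and $a\in\{a_1,\ldots,a_m\}$,
\begin{equation}\label{eq:denominator}
\sum_{t\in\TT}K_t^q(a)=\frac{NhG_{11}}{|I_0|}\Bigl(\int K^q+o_p(1)\Bigr).
\end{equation}

\emph{Step 1: the first-step error.} Let $r:=\tilde f-f^\circ$, and let $r_i$ be the $L^2$ norm of $\tilde f-f_b$ on bin $i$. On that bin, $|r|\le C(b^{-1/2}r_i+b^\beta)$. By \eqref{eq:pilotrate}, $\sup_I|r|=O_p(b^{\beta-1/2})=o_p(1)$.

Fix $j$ with $0<|j|\le J$. Let $n_i$ count the dates $t\in\TT$ with $|x_t-a|\le h$ and $x_{t+j}$ in bin $i$. The corresponding set of windows has Lebesgue measure $O(hb)$. Hence \eqref{eq:var0} gives $En_i^2\le C(Nhb+(Nhb)^2)$. The Cauchy--Schwarz inequality over the $O(1/b)$ bins yields
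\begin{equation}\label{eq:neighbors}
\sum_{t\in\TT}|K_t(a)\,r(x_{t+j})|=O_p\bigl(Nhb^\beta+(Nh)^{1/2}b^{\beta-1/2}\bigr).
\end{equation}
The same argument, with the counts of all visits to each bin, gives
\begin{equation}\label{eq:allvisits}
\sum_t1_I(x_t)|r(x_t)|=O_p(Nb^\beta).
\end{equation}

\emph{Step 2: the interpolation.} The filters $(c_j)$ that annihilate polynomials of degree less than $k$ correspond linearly and one to one to the combinations of $v_{t+k-J},\ldots,v_{t+J}$. Such a filter turns the affine function $(f-f^\circ)(x_t)$ into a combination of $\xi_{t+1-J},\ldots,\xi_{t+J}$, which is absorbed by $(\pi_j)$. Since $\tilde u_t=u_t+(f-f^\circ)(x_t)-r(x_t)$, we can write
\begin{equation}\label{eq:residual}
\hat w_t=\hat\gamma'U_t-\sum_{|j|\le J}\hat c_jr(x_{t+j}).
\end{equation}
Here $\hat c$ is a fixed linear function of $\hat\gamma$. The constraint $c_0=1$ reads $\gamma\in\Gamma$, for a fixed affine hyperplane $\Gamma$ that does not contain zero.

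The vector $\hat\gamma$ minimizes over $\Gamma$ a quadratic form whose matrix, divided by $N$, is $G_T+o_p(1)$, because $\sup_I|r|=o_p(1)$. The map $\gamma(G):=\arg\min_{\gamma\in\Gamma}\gamma'G\gamma$ is continuous on the positive definite matrices. Lemma \ref{lem:occupation}(iii) therefore gives
\begin{equation}\label{eq:gamma}
\hat\gamma=\gamma(G_T)+o_p(1)=O_p(1),\qquad\hat\sigma^2=\frac{\gamma(G_T)'G_T\gamma(G_T)}{G_{11}}+o_p(1).
\end{equation}
The intercept ensures that $\sum_{t\in\TT}\hat w_t=0$. With \eqref{eq:allvisits} and \eqref{eq:residual}, this implies
\begin{equation}\label{eq:centering}
\sum_{t\in\TT}\hat\gamma'U_t=O_p(Nb^\beta).
\end{equation}

\emph{Step 3: linearization.} As $\hat c_0=1$, the term $r(x_t)$ cancels in
\[
\tilde f(x_t)+\hat w_t=f^\circ(x_t)+\hat\gamma'U_t-\sum_{j\ne0}\hat c_jr(x_{t+j}).
\]
Define
\[
\kappa_i(x):=K\Bigl(\frac{x-a_i}h\Bigr)-\frac h{|I_0|}1_{I_0}(x),\qquad S_{T,i}:=(Nh)^{-1/2}\sum_t\iota_t\kappa_i(x_t)U_t .
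\]
The function $\psi(x)=K((x-a_i)/h)(f^\circ(x)-f^\circ(a_i))$ satisfies $\int\psi=O(h^{\beta+1})$ and $\|\psi\|_1+\|\psi\|_2^2=o(h)$. Combining \eqref{eq:flat}, \eqref{eq:neighbors} and \eqref{eq:centering}, we obtain
\begin{multline}\label{eq:linear}
(Nh)^{-1/2}\sum_{t\in\TT}K_t(a_i)\bigl(\tilde f(x_t)+\hat w_t-f^\circ(a_i)\bigr)\\
=\hat\gamma'S_{T,i}+O_p\bigl((Nh)^{1/2}b^\beta\bigr)+o_p(1).
\end{multline}
The middle term is $O_p((h/b)^{1/2})$.

\emph{Step 4: a martingale approximation.} Fix vectors $\theta_1,\ldots,\theta_m$, and let $n=2J+1$. For $n\le t\le T$, put
\[
D_t:=(Nh)^{-1/2}\iota_{t-J}\sum_i\kappa_i(x_{t-J})\theta_i'U_{t-J},\qquad\bar D_t:=E_{t-n}D_t,
\]
and set both to zero for other $t$. Then $\sum_tD_t=\sum_i\theta_i'S_{T,i}$. Each $(Nh)^{1/2}D_t$ is a finite sum of terms $\varphi(X_t)V_t$, where $V_t\in\LL_t$ and $\varphi$ is balanced, uniformly bounded, supported in a fixed bounded set, and has $\|\varphi\|_1\le Ch$. Lemma \ref{lem:density}(i) gives, for $0\le j<n$,
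\begin{equation}\label{eq:Dmoments}
\begin{gathered}
\sum_tED_t^2\le C,\qquad\sum_tED_t^4\le\frac C{Nh},\\
\sum_tE[|D_t|(1+|\varepsilon_{t-j}|)]\le C(Nh)^{1/2}.
\end{gathered}
\end{equation}

Let $\Lambda_t:=1+|U_{t-J}|$. For $t\ge s\ge n$, the two parts of Lemma \ref{lem:density} give
\[
|E_{s-n}D_t|\le C(h/N)^{1/2}(1+t-s)^{-1}(E_{s-n}\Lambda_t)^2 .
\]
Another use of part (i) shows that
\[
|E\bar D_s\bar D_t|=|E[D_sE_{s-n}D_t]|\le ChN^{-1}s^{-1/2}(1+t-s)^{-1}.
\]
Consequently,
\begin{equation}\label{eq:drift}
E\Bigl(\sum_t\bar D_t\Bigr)^2\le Ch\log T\to0,\qquad\sum_tE\bar D_t^2\le Ch .
\end{equation}

Write $P_s:=E_s-E_{s-1}$ and $\zeta_s:=\sum_{t=s}^{s+n-1}P_sD_t$. These are martingale differences, and $\sum_s\zeta_s=\sum_t(D_t-\bar D_t)$. By \eqref{eq:Dmoments}, their sum is bounded in $L^2$, and they satisfy the first two conditions of Lemma \ref{lem:mixed}.

\emph{Step 5: the quadratic variation.} For $t\le t'<t+n$, let
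\[
Y_{t,t'}:=\sum_{s=t'-n+1}^tP_sD_t\,P_sD_{t'} .
\]
Then $\sum_s\zeta_s^2=\sum_tY_{t,t}+2\sum_{t<t'<t+n}Y_{t,t'}$. By orthogonality of martingale increments, the $\F_{t'}$-measurable variable $Y_{t,t'}-D_t(D_{t'}-\bar D_{t'})$ has mean zero given $\F_{t'-n}$. For each fixed lag $t'-t$, the sum of these variables therefore has mean square at most $C\sum_tED_t^4\to0$.

By \eqref{eq:Dmoments} and \eqref{eq:drift}, the terms $D_t\bar D_{t'}$ contribute $O_p(h^{1/2})$. For $t<t'$, the product $D_tD_{t'}$ involves the functions $\kappa_i$ at two different dates. Lemma \ref{lem:density}(i), applied to the union of the two windows, gives $E|D_tD_{t'}|\le C(Nh)^{-1}h^2t^{-1/2}$. These terms contribute $O_p(h)$. Hence $\sum_s\zeta_s^2=\sum_tD_t^2+o_p(1)$.

Finally, $\psi=\kappa_i\kappa_j/h$ has $\|\psi\|_1\le C$, $\|\psi\|_2^2\le C/h$ and $\int\psi=1(i=j)\|K\|_2^2+O(h)$. From \eqref{eq:flat},
\[
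\sum_s\zeta_s^2=\frac{\|K\|_2^2}{|I_0|}\sum_i\theta_i'G_T\theta_i+o_p(1).
\]

\emph{Step 6: conclusion.} The sequence $(S_{T,1},\ldots,S_{T,m},G_T)$ is tight. Let $(S_1,\ldots,S_m,G)$ be any weak limit along a subsequence. By Lemma \ref{lem:occupation}(iii), $G$ is positive definite almost surely. By Lemma \ref{lem:mixed}, given $G$, the vectors $S_i$ are independent $N(0,\|K\|_2^2G/|I_0|)$.

If $Nh^{2\beta+1}\to0$, then $h/b\to0$. By \eqref{eq:denominator}, \eqref{eq:gamma} and \eqref{eq:linear}, the $t$-statistics converge jointly along the subsequence to
\[
\frac{\gamma(G)'S_i}{\bigl(\|K\|_2^2\,\gamma(G)'G\gamma(G)/|I_0|\bigr)^{1/2}},\qquad i=1,\ldots,m .
\]
These variables are independent and standard normal, whatever the law of $G$. Hence the whole sequence converges. The statements about $\hat s$ follow from \eqref{eq:denominator}, \eqref{eq:gamma} and Lemma \ref{lem:occupation}(iii). If $h\asymp b$, the right-hand side of \eqref{eq:linear} is $O_p(1)$, so that $\hat f(a_i)-f^\circ(a_i)=O_p((Nb)^{-1/2})=O_p(b^\beta)$.
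\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:test}]
(i) The statistic $\hat\eta(g)$ is the squared distance of the vector of $t$-statistics from the span of $(1/\hat s(a_i))_i$ and $(a_i/\hat s(a_i))_i$. Since $\hat s(a_i)/\hat s(a_1)\pto1$, the projection on this span converges in probability to a fixed projection of rank two. Theorem \ref{thm:clt} gives the limit. If $f\in\mathcal G$, the infimum is at most $\hat\eta(f)$.

(ii) As $\hat f(a_i)-f^\circ(a_i)\pto0$, the triangle inequality gives $\inf_{g\in\mathcal G}\hat\eta(g)\ge(c+o_p(1))/\max_i\hat s^2(a_i)$. The right-hand side diverges in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eff}]
For a finite sequence $\alpha$, write $F_\alpha(\lambda):=\sum_t\alpha_te^{\ii t\lambda}$. If $\alpha$ annihilates polynomials of degree less than $k$, then $F_\alpha$ is $(1-e^{\ii\lambda})^k$ times a trigonometric polynomial. In that case $\sum_t\alpha_tu_t$ is a finite combination of the $v_t$, and its variance given the entire sequence $\{\xi_s\}$ equals $\langle|F_\alpha|^2S_u\rangle$.

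(i) The weights $\alpha_t$ of the oracle estimator depend only on the regressor path, annihilate these polynomials, and satisfy $\sum_t\alpha_td_t=1$. Conditioning on the entire sequence $\{\xi_s\}$ can only reduce the Gaussian conditional variance. Parseval's identity and the Cauchy--Schwarz inequality give
\[
1\le\langle|F_\alpha|^2S_u\rangle\,\langle|F_d|^2/S_u\rangle\le\mathcal V_T\sum_{s,t}d_sd_t\varrho_{t-s}.
\]
Here the $\varrho_j$ are the Fourier coefficients of the bounded function $1/S_u$. They are square summable, and $\varrho_0=\sigma_*^{-2}$. Two applications of Lemma \ref{lem:density}(i) give $E|d_sd_t|\le Ch^2s^{-1/2}(t-s)^{-1/2}$ for $s<t$. The off-diagonal terms thus have total expected absolute value at most
\[
CNh^2\sum_{j=1}^T|\varrho_j|j^{-1/2}\le CNh^2(\log T)^{1/2}=o(Nh).
\]
Let $g_T:=N^{-1}\sum_t1_{I_0}(x_t)$. By \eqref{eq:var2} with $n=1$,
\begin{equation}\label{eq:dsum}
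\sum_td_t^2=\frac{Nh\,(g_T+o_p(1))}{|I_0|\,\|K\|_2^2}.
\end{equation}
As $1/g_T=O_p(1)$, the diagonal terms dominate, and (i) follows.

(ii) A stationary Gaussian process with a spectral density is ergodic. With $Q_t=\iota_tU_tU_t'$, we thus have $\bar Q_l\pto EQ_t/L$. Applying Lemma \ref{lem:occupation}(i) to both $G_T$ and $g_T$ gives $G_T=g_TEQ_t+o_p(1)$. By \eqref{eq:denominator}, \eqref{eq:gamma} and \eqref{eq:dsum}, the stated convergence holds with
\[
\sigma^2_{J,R}=\min_{\gamma\in\Gamma}\frac{E[\iota_t(\gamma'U_t)^2]}{P(\iota_t=1)^2}.
\]
As $R\to\infty$, $EQ_t$ tends to the positive definite matrix $EU_tU_t'$. Hence $\sigma^2_{J,R}$ tends to $\min_{\gamma\in\Gamma}E(\gamma'U_t)^2$. As $J\to\infty$, this minimum decreases to the infimum of $\langle|F_\alpha|^2S_u\rangle$ over the finite filters $\alpha$ that annihilate polynomials of degree less than $k$ and have $\alpha_0=\langle F_\alpha\rangle=1$.

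Trigonometric polynomials are dense in $L^2(S_v\dd\lambda)$. Their multiples by $(1-e^{\ii\lambda})^k$ are therefore dense in $L^2(S_u\dd\lambda)$. On the latter space, $F\mapsto\langle F\rangle$ is a continuous functional with squared norm $\langle1/S_u\rangle$. As $S_u$ is even, real filters suffice. The infimum thus equals $\sigma_*^2$.

(iii) In this case $S_u$ is the spectral density of the residual from projecting $u_t$ on $\{\xi_s\}$. Jensen's inequality gives $\sigma_*^2\le\langle S_u\rangle\le\mathrm{Var}(u_t)$. The first inequality is strict unless $S_u$ is constant, and the second is strict unless the projection vanishes.
\end{proof}

\end{document}
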